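\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,hyperref}

\newcommand{\cg}{\mathfrak g}\newcommand{\ch}{\mathfrak h}\newcommand{\ck}{\mathfrak k}
\newcommand{\cp}{\mathfrak p}\newcommand{\cm}{\mathfrak m}\newcommand{\cl}{\mathfrak l}
\newcommand{\cq}{\mathfrak q}\newcommand{\cc}{\mathfrak c}\newcommand{\cs}{\mathfrak s}
\newcommand{\ce}{\mathfrak e}\newcommand{\ca}{\mathfrak a}\newcommand{\cn}{\mathfrak n}
\newcommand{\fsl}{\mathfrak{sl}}\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsu}{\mathfrak{su}}\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\RR}{\mathbb R}\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}\newcommand{\FF}{\mathbb F}
\DeclareMathOperator{\codim}{codim}\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\End}{End}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
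\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Maximal totally geodesic submanifolds]{Maximal totally geodesic submanifolds\\ of irreducible symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, up to congruence, the maximal totally geodesic submanifolds of the classical Riemannian symmetric spaces of arbitrary rank. For the exceptional symmetric spaces we prove that isometric maximal totally geodesic submanifolds are congruent. Together with earlier work, this completes the classification for all irreducible symmetric spaces. We deduce that a maximal totally geodesic submanifold of at least half the ambient dimension is reflective, with exactly five exceptions. This strengthens the theorems of Berndt, Olmos and Rodr\'{\i}guez on the index of symmetric spaces.
\end{abstract}

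\maketitle

\section{Introduction}

Let $M$ be an irreducible Riemannian symmetric space. By duality we take $M=G/K$ to be of non-compact type, and all totally geodesic submanifolds will be connected and complete. The index $i(M)$, a notion due to Onishchik (\cite{O80}), is the least codimension of a proper totally geodesic submanifold of $M$. It is attained by a \emph{maximal} totally geodesic submanifold, that is, a proper one that lies in no larger proper one.

The best understood totally geodesic submanifolds are the \emph{reflective} ones, the fixed point sets of involutive isometries. They correspond to the symmetric pairs of Berger (\cite{B57}) and were listed by Leung (\cite{L75}, \cite{L79}). Let $i_r(M)$ be their least codimension. Berndt and Olmos conjectured in \cite{BO16} that $i(M)=i_r(M)$ unless $M=G_2^2/SO_4$. Berndt, Olmos and Rodr\'{\i}guez proved this for the exceptional spaces (\cite{BOR21}), and Berndt and Olmos settled the remaining cases (\cite{BO21}).

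Behind the index lies the problem of finding all maximal totally geodesic submanifolds. The answer is known in rank one (Wolf \cite{Wo63}), in rank two (Chen and Nagano \cite{CN78}, Klein \cite{K09}, \cite{K10}), for non-semisimple submanifolds (\cite{BO16}), and for spaces of type IV, where $G$ is a complex group (Ikawa and Tasaki \cite{IT00}, combined with Dynkin \cite{D52a}, \cite{D52b}). Kollross and Rodr\'{\i}guez-V\'azquez (\cite{KR23}) solved it for the exceptional spaces up to isometry. Two parts remain: the seven families of classical spaces of type III, and congruence in the exceptional spaces. We settle both.

If $M$ is classical, of type III and of rank $\geq2$, then the Lie algebra $\cg$ of $G$ is isomorphic to one of
\begin{equation}\label{list}
\begin{gathered}
\fsl_n(\RR),\ \fsl_n(\HH)\ (n\geq3),\qquad \fsp_n(\RR)\ (n\geq2),\qquad \fso^*_{2n}\ (n\geq5),\\
\fsu_{p,q},\ \fsp_{p,q}\ (p,q\geq2),\qquad \fso_{p,q}\ (p,q\geq2,\ p+q\geq7).
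\end{gathered}
\end{equation}
Let $V$ be its natural complex module, so that $\cg^\CC$ is $\fsl(V)$, $\fso(V)$ or $\fsp(V)$. We write $G_{p,q}(\FF)$ for the non-compact Grassmannian of $\fso_{p,q}$, $\fsu_{p,q}$, $\fsp_{p,q}$ when $\FF=\RR,\CC,\HH$. The \emph{glide algebra} of a totally geodesic submanifold $\Sigma$ is the subalgebra $\ch\subseteq\cg$ generated by the infinitesimal transvections along geodesics of $\Sigma$. The main result is the following.

\begin{thm}\label{classical}
Let $\cg$ be as in \eqref{list}, and let $\Sigma$ be a proper totally geodesic submanifold of $M$ of positive dimension with glide algebra $\ch$. Then $\Sigma$ is maximal if and only if one of the following holds:
\begin{itemize}
\item[(i)] $\Sigma$ is reflective, and $(M,\Sigma)$ is not homothetic to a standard pair $(G_{p,q}(\FF),G_{p-k,q}(\FF))$ with $k\geq2$.
\item[(ii)] $(\cg,\ch)$ is one of the tensor product embeddings in Table \ref{tensortable}.
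\item[(iii)] $\ch^\CC$ is simple, $V$ is an irreducible $\ch$-module that is not in Table \ref{dynkintable}, and $V$ is not self-dual if $\cg^\CC=\fsl(V)$.
\item[(iv)] $V=\Lambda^4\CC^{12}$, and $(\cg,\ch)$ is $(\fso_{165,330},\fso_{1,11})$, $(\fso_{234,261},\fso_{3,9})$ or $(\fso_{245,250},\fso_{5,7})$.
\end{itemize}
Every non-compact proper subalgebra as in {\rm(ii)--(iv)} is the glide algebra of a non-reflective maximal totally geodesic submanifold. Two of these submanifolds are congruent if and only if some isomorphism of their glide algebras transforms $V$ into $V$ or $V^*$.
\end{thm}

\begin{table}[ht]
\caption{Tensor product embeddings. Each summand of $\ch$ must be a simple non-compact real Lie algebra (so $\fso_{1,3}$ is allowed), and $p=ac+bd$, $q=ad+bc$. The module $V$ is the tensor product of the natural modules of the summands. If $\ch$ is complex with natural module $W$, then $V=W\otimes\overline W$, except that $V=W\otimes\overline W{}^*$ for unitary $\cg$.}
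\label{tensortable}
{\footnotesize\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|lll|}
\hline
$\cg$ & $\ch$ & Conditions\\ \hline
$\fsl_{ab}(\RR)$ & $\fsl_a(\RR)\oplus\fsl_b(\RR)$ & $ab>4$\\
$\fsl_{4ab}(\RR)$ & $\fsl_a(\HH)\oplus\fsl_b(\HH)$ & \\
$\fsl_{a^2}(\RR)$ & $\fsl_a(\CC)$ & $a\geq3$\\
$\fsl_{ab}(\HH)$ & $\fsl_a(\RR)\oplus\fsl_b(\HH)$ & \\
$\fsu_{p,q}$ & $\fsu_{a,b}\oplus\fsu_{c,d}$ & $p+q>4$\\
$\fsu_{a(a+1)/2,\,a(a-1)/2}$ & $\fsl_a(\CC)$ & $a\geq3$\\ \hline
$\fso_{p,q}$ & $\fso_{a,b}\oplus\fso_{c,d}$ & \\
$\fso_{4p,4q}$ & $\fsp_{a,b}\oplus\fsp_{c,d}$ & \\
$\fso_{2ab,2ab}$ & $\fsp_a(\RR)\oplus\fsp_b(\RR)$ & $ab\geq3$\\
$\fso_{2ab,2ab}$ & $\fso^*_{2a}\oplus\fso^*_{2b}$ & \\
$\fso_{a(a+1)/2,\,a(a-1)/2}$ & $\fso_a(\CC)$ & \\
$\fso_{a(2a+1),\,a(2a-1)}$ & $\fsp_a(\CC)$ & $a\geq2$\\
$\fso^*_{2(a+b)c}$ & $\fso_{a,b}\oplus\fso^*_{2c}$ & \\
$\fso^*_{4(a+b)c}$ & $\fsp_{a,b}\oplus\fsp_c(\RR)$ & $(a+b)c\geq3$\\ \hline
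$\fsp_{(a+b)c}(\RR)$ & $\fso_{a,b}\oplus\fsp_c(\RR)$ & \\
$\fsp_{2(a+b)c}(\RR)$ & $\fsp_{a,b}\oplus\fso^*_{2c}$ & \\
$\fsp_4(\RR)$ & $\fsp_1(\RR)\oplus\fsp_1(\RR)\oplus\fsp_1(\RR)$ & \\
$\fsp_{p,q}$ & $\fsp_{a,b}\oplus\fso_{c,d}$ & \\
$\fsp_{ab,ab}$ & $\fsp_a(\RR)\oplus\fso^*_{2b}$ & \\ \hline
\end{tabular}}
\end{table}

\begin{table}[ht]
\caption{Excluded modules, in Bourbaki's numbering and up to diagram automorphisms. The last two columns are used in Section \ref{secclass}; $\Lambda^k_0$ denotes the primitive part of $\Lambda^k$.}
\label{dynkintable}
{\footnotesize\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|llll|}
\hline
$\ch^\CC$ & Highest weight of $V$ & $\cl\supset\ch^\CC$ & $V$ as an $\cl$-module\\ \hline
$A_n$, $n\geq4$ & $\omega_1+\omega_3$ & $\fsl(U)$, $U=\Lambda^2\CC^{n+1}$ & $\Lambda^2U$\\
$A_n$, $n\geq2$ & $2\omega_1+\omega_2$ & $\fsl(U)$, $U=S^2\CC^{n+1}$ & $\Lambda^2U$\\
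$D_5$ & $\omega_2+\omega_4$ & $\fsl(U)$, $\dim U=16$ & $\Lambda^3U$\\
$E_6$ & $\omega_3$; $\omega_2+\omega_5$ & $\fsl(U)$, $\dim U=27$ & $\Lambda^2U$; $\Lambda^4U$\\ \hline
$A_5$ & $\omega_2+\omega_4$ & $\fsp(U)$, $U=\Lambda^3\CC^6$ & $\Lambda^2_0U$\\
$C_3$ & $2\omega_2$; $\omega_1+2\omega_2$ & $\fsp(U)$, $U=\Lambda^3_0\CC^6$ & $\Lambda^2_0U$; $\Lambda^3_0U$\\
$D_6$ & $\omega_4$; $\omega_3+\omega_5$ & $\fsp(U)$, $\dim U=32$ & $\Lambda^2_0U$; $\Lambda^3_0U$\\
$E_7$ & $\omega_6$; $\omega_5$; $\omega_4$; $\omega_2+\omega_3$ & $\fsp(U)$, $\dim U=56$ & $\Lambda^k_0U$, $2\leq k\leq5$\\ \hline
$A_1$ & $6\omega_1$ & $G_2$ & $\omega_1$\\
$G_2$ & $k\omega_1$, $k\geq2$ & $B_3$ & $k\omega_1$\\
$B_4$ & $\omega_1+\omega_4$ & $D_8$ & $\omega_8$\\
$B_n$, $n\geq3$ odd & $k\omega_n$, $k\geq1$ & $D_{n+1}$ & $k\omega_{n+1}$\\ \hline
\end{tabular}}
\end{table}

As in Dynkin's classification, family (iii) is parametrized by highest weights, and Weyl's dimension formula leaves finitely many candidates for each $M$. For example, the modules $S^3\CC^2$, $S^2\CC^3$ and $\Lambda^3_0\CC^6$ give the submanifolds $\RR H^2\subset Sp_2(\RR)/U_2$, $\CC H^2\subset G_{2,4}(\CC)$ and $\HH H^2\subset G_{2,5}(\HH)$ that appear in Klein's work.

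The second result shows that the isometry classes determined in \cite{KR23} are congruence classes.

\begin{thm}\label{exceptional}
Two maximal totally geodesic submanifolds of an irreducible exceptional symmetric space of non-compact type are congruent if and only if they are isometric.
\end{thm}

The classification leads to a much stronger form of the Index Conjecture.

\begin{thm}\label{half}
Let $M$ be an irreducible symmetric space of non-compact type and $\Sigma$ a maximal totally geodesic submanifold with $\dim(\Sigma)\geq\frac12\dim(M)$. Then $\Sigma$ is reflective, with exactly five exceptions up to congruence:
\begin{gather*}
SL_3(\RR)/SO_3\subset G_2^2/SO_4,\qquad \CC H^2\subset G_2^2/SO_4,\qquad SL_3(\CC)/SU_3\subset G_2(\CC)/G_2,\\
G_2^2/SO_4\subset G_{3,4}(\RR),\qquad G_2(\CC)/G_2\subset SO_7(\CC)/SO_7.
\end{gather*}
\end{thm}

\begin{cor}\label{index}
Every totally geodesic submanifold of codimension $i(M)$ is reflective, except for $SL_3(\RR)/SO_3\subset G_2^2/SO_4$ and $SL_3(\CC)/SU_3\subset G_2(\CC)/G_2$. Moreover, $i(M)=i_r(M)$ if and only if $M\neq G_2^2/SO_4$.
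\end{cor}

The last sentence is the theorem of \cite{BOR21} and \cite{BO21}, which our proof does not use.

The division into reducible, tensor product and simple subalgebras is Dynkin's, and we rely on his theorem on simple linear Lie algebras. Maximal subalgebras of real Lie algebras were studied by Taufik (\cite{T87}) and Komrakov (\cite{Ko90}); the latter also gave a list of maximal subalgebras with non-maximal complexification. De Graaf and Marrani (\cite{GM20}) computed the real forms of maximal reductive subalgebras up to rank $8$. The special role of $\fso_{12}\subset\fso_{495}$ is known from the theory of primitive subalgebras (\cite{C93}, \cite{AFG12}). We therefore claim no novelty for the subalgebras in Theorem \ref{classical} as such, although we derive the real list that we need directly.

Kollross and Rodr\'{\i}guez-V\'azquez related maximal semisimple totally geodesic submanifolds to subalgebras that are maximal among those of non-compact type. In Section \ref{pre} we sharpen this relation by a parity argument: the glide algebra of a non-reflective maximal submanifold has a centralizer of odd order, and is therefore maximal among \emph{all} subalgebras. In Section \ref{secrefl} we decide which reflective submanifolds are maximal. Sections \ref{secclass}, \ref{secexc} and \ref{secindex} contain the proofs of Theorems \ref{classical}, \ref{exceptional} and \ref{half}.

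\section{Preliminaries and basic results}\label{pre}

Let $M=G/K$ be irreducible and of non-compact type, with base point $o$, Cartan decomposition $\cg=\ck\oplus\cp$, Cartan involution $\theta$ and Killing form $B$. The isometry group of $M$ is $\Aut(\cg)$. A totally geodesic submanifold $\Sigma$ through $o$ is given by a Lie triple system $\cm\subseteq\cp$, and its glide algebra is $\ch=[\cm,\cm]\oplus\cm$. We put
\[
\cg^*=\ck\oplus i\cp,\qquad \ch^*=[\cm,\cm]\oplus i\cm .
\]
Let $\sigma$ and $\kappa$ be the conjugations of $\cg^\CC$ with respect to $\cg$ and $\cg^*$. The complex linear extension of $\theta$ is $\theta=\sigma\kappa$.

An \emph{involution} is an automorphism of order exactly $2$, and its fixed algebra is called \emph{symmetric}. The involution is the $B$-orthogonal reflection in its fixed algebra, and so it commutes with $\theta$ or $\sigma$ whenever that algebra is invariant. A proper $\Sigma$ is reflective if and only if $\cm=\cp\cap\cl$ for a $\theta$-invariant symmetric subalgebra $\cl$. A Lie algebra is of \emph{non-compact type} if it is semisimple without compact ideals.

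Every $\theta$-invariant subalgebra $\cl$ is reductive and splits into ideals as
\begin{equation}\label{split}
\cl=\ch\oplus\cc,\qquad \cc\subseteq\ck,
\end{equation}
where $\ch$ is the glide algebra of the Lie triple system $\cl\cap\cp$. If $\cl$ is semisimple, then $\cc$ is the sum of its compact ideals. We have $\cl\cap\cp=\cp$ only for $\cl=\cg$. By the Karpelevich--Mostow Theorem (\cite{M55}), every semisimple subalgebra of $\cg$ is conjugate to a $\theta$-invariant one.

\begin{lm}\label{congr}
Let $\Sigma,\Sigma'$ be totally geodesic submanifolds through $o$ with glide algebras $\ch,\ch'$. They are congruent if and only if $\ch$ and $\ch'$ are conjugate under $\Aut(\cg)$. If they are isometric, there is an isomorphism $\ch\to\ch'$ that commutes with $\theta$ and preserves $B$.
\end{lm}

\begin{proof}
Congruent submanifolds clearly have conjugate glide algebras. The converse holds because all totally geodesic orbits of a connected subgroup of $G$ are congruent (\cite[Proposition 3.1]{KR23}). An isometry $\Sigma\to\Sigma'$ can be chosen to fix $o$, and then its differential $\varphi$ preserves $B$ and the triple product. Since $B([x,y],[z,w])=B([[x,y],z],w)$ and $B$ is definite on $\ck$, the rule $[x,y]\mapsto[\varphi x,\varphi y]$ extends $\varphi$ to the required isomorphism.
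\end{proof}

The next lemma is a variant of Mostow's theorem. Its proof is the usual moment map computation.

\begin{lm}\label{between}
Let $\ch$ be a $\theta$-invariant subalgebra with zero centralizer in $\cg$.
\begin{itemize}
\item[(i)] Every subalgebra $\cl\supseteq\ch$ of $\cg$ is $\theta$-invariant and semisimple.
\item[(ii)] $\ch$ is a maximal subalgebra of $\cg$ if and only if $\ch^\CC$ is maximal among the proper $\theta$-invariant complex subalgebras of $\cg^\CC$.
\item[(iii)] Every $\alpha\in\Aut(\cg^\CC)$ with $\alpha(\ch^*)\subseteq\cg^*$ preserves $\cg^*$.
\end{itemize}
\end{lm}

\begin{proof}
(i) For the inner product $-B(\cdot,\theta\,\cdot)$, the adjoint of $\ad X$ is $-\ad\theta X$. Hence the orthogonal projection $P$ onto $\cl$ commutes with $\ad\ch$. The linear form $Y\mapsto\tr(P\ad Y)$ is then $\ch$-invariant, so it vanishes. Let $X$ be in the normalizer $\cn$ of $\cl$, and write $\ad X=\left(\begin{smallmatrix}a&b\\0&d\end{smallmatrix}\right)$ on $\cl\oplus\cl^\perp$. Then
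\[
0=-\tr(P\ad[X,\theta X])=\tr(aa^t+bb^t-a^ta)=\tr(bb^t).
\]
Thus $b=0$, which means $\theta X\in\cn$. So $\cn$ is $\theta$-invariant and reductive. The centre of $\cn$ and an ideal of $\cn$ complementary to $\cl$ both centralize $\ch$. Therefore $\cl=\cn$ is semisimple.

(ii) The proof of (i) applies to any real semisimple Lie algebra, in particular to $\cg^\CC$ with its Cartan involution $\kappa$. So a complex subalgebra containing $\ch^\CC$ is $\kappa$-invariant, and it is $\sigma$-invariant if and only if it is $\theta$-invariant.

(iii) The automorphisms of $\cg^\CC$ fixing $\ch^\CC$ pointwise form an algebraic group with zero Lie algebra, hence a finite group. It contains $\kappa\alpha^{-1}\kappa\alpha$, which is positive definite because $\kappa\alpha^{-1}\kappa$ is the adjoint of $\alpha$. This element is therefore the identity.
\end{proof}

The following criterion extends \cite[Lemma 4.2]{BOR21}.

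\begin{prop}\label{odd}
Let $\Sigma$ be maximal, and let $Z$ be the group of automorphisms of $\cg^*$ that fix $\ch^*$ pointwise. Then $\Sigma$ is non-reflective if and only if $Z$ is finite of odd order.
\end{prop}

\begin{proof}
If $\Sigma$ is reflective, its reflection gives an involution in $Z$. Conversely, suppose that $Z$ is not finite of odd order. The group $Z$ is compact and normalized by $\theta$. If $\dim(Z)>0$, an eigenvector of $\theta$ in the Lie algebra of $Z$ generates a one-parameter group whose closure $T$ is a $\theta$-invariant torus. If $Z$ is finite of even order, put $T=Z$.

In both cases $T$ contains an odd number of involutions. Conjugation by $\theta$ permutes them, so one of them, say $\tau$, commutes with $\theta$. Then $\tau$ induces an involution of $\cg$. Its fixed vectors in $\cp$ form a proper reflective Lie triple system containing $\cm$, and this equals $\cm$ by maximality.
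\end{proof}

\begin{prop}\label{corr}
The assignment $\Sigma\mapsto\ch$ is a bijection from the congruence classes of non-reflective maximal totally geodesic submanifolds of $M$ to the $\Aut(\cg)$-classes of those maximal subalgebras of $\cg$ that are non-symmetric and of non-compact type.
\end{prop}

\begin{proof}
Let $\Sigma$ be maximal and non-reflective. By Proposition \ref{odd} the centralizer of $\ch$ is zero. By Lemma \ref{between}(i), every proper subalgebra $\cl\supseteq\ch$ is $\theta$-invariant and semisimple. In particular, $\ch$ is of non-compact type. Maximality of $\Sigma$ gives $\cl\cap\cp=\cm$, and the ideal $\cc$ in \eqref{split} centralizes $\ch$. Hence $\cl=\ch$. So $\ch$ is maximal, and it is not symmetric because $\Sigma$ is not reflective.

Conversely, let $\ch$ be maximal, non-symmetric and of non-compact type. We may take it to be $\theta$-invariant, and then it is the glide algebra of $\cm=\ch\cap\cp$. A proper Lie triple system containing $\cm$ has a proper glide algebra containing $\ch$, so it equals $\cm$. A symmetric subalgebra containing $\cm$ would equal $\ch$, so $\cm$ is not reflective. Lemma \ref{congr} completes the proof.
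\end{proof}

In type IV we recover the description of Ikawa and Tasaki.

\begin{cor}\label{typeIV}
If $\cg$ is complex, the subalgebras in Proposition \ref{corr} are the maximal complex subalgebras that are semisimple and non-symmetric.
\end{cor}

\begin{proof}
Let $\cl$ be a proper real subalgebra with $\cl+i\cl=\cg$. Then $\cl\cap i\cl$ is a proper ideal of $\cg$, so $\cl$ is a real form. A real form is symmetric and contains no non-zero complex subspace. Hence a non-symmetric maximal real subalgebra is complex, and a maximal complex subalgebra is maximal as a real subalgebra.
\end{proof}

\section{Maximality of reflective submanifolds}\label{secrefl}

An irreducible complex module of a real Lie algebra is called \emph{real} or \emph{quaternionic} if the action commutes with an antilinear map $J$ with $J^2=1$ or $J^2=-1$, respectively. A quaternionic module is irreducible over $\RR$.

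\begin{prop}\label{reflmax}
Let $M$ be irreducible of rank $\geq2$, and let $\Sigma$ be a proper reflective submanifold of positive dimension. Then $\Sigma$ is non-maximal if and only if $(M,\Sigma)$ is homothetic to $(G_{p,q}(\FF),G_{p-k,q}(\FF))$ with $k\geq2$.
\end{prop}

\begin{proof}
These Grassmannians lie in $G_{p-1,q}(\FF)$, so they are not maximal. Assume that $\Sigma$ is not one of them. In rank $\geq2$ every non-semisimple reflective submanifold is maximal (\cite[Proposition 4.2]{BO18} and \cite[Theorem 1.2]{BO16}). So let $\Sigma$ be semisimple.

Let $\cg=\cl\oplus\cq$ be the decomposition into the $\pm1$-eigenspaces of the reflection, with $\cl=\ch\oplus\cc$ as in \eqref{split}. If a Lie triple system with glide algebra $\ch'$ properly contains $\cm$, then $\ch'\cap\cq$ is a non-zero $\theta$-invariant $\ch$-submodule of $\cq$. It suffices to show that $\cq$ is the only such submodule, for then $\cp\subseteq\ch'$.

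\smallskip
{\sc Case 1:} $\cc=0$. Let $\cq=\cq_1\oplus\cq_2$ be an orthogonal decomposition into $\theta$-invariant $\cl$-modules. Then $B([\cq_1,\cq_2],\cl)=0$, so $[\cq_1,\cq_2]=0$ and $\cq_1+[\cq_1,\cq_1]$ is an ideal of $\cg$. Thus $\cq_1$ is $0$ or $\cq$.

This covers complex $\cg$. Indeed, $\cl$ is then a non-compact real form or a complex subalgebra, and a non-zero centre of the latter would meet $\cp$. From now on $\cg^\CC$ is simple and $\cc\neq0$.

\smallskip
{\sc Case 2:} $\cc$ is abelian and $(\cg^\CC,\cl^\CC)\not\cong(\fso_{n+2}(\CC),\fso_n(\CC)\oplus\fso_2(\CC))$. Here $(\cg^\CC,\cl^\CC)$ is the complexification of a Hermitian symmetric pair. The eigenspaces $\cq^\pm$ of $\ad\cc$ on $\cq^\CC$ are mutually dual irreducible $\ch^\CC$-modules, and $\sigma$ interchanges them since $\cc\subseteq\ck$.

The module $\cq^+$ is $\CC^a\otimes\CC^b$, $\Lambda^2\CC^n$ or $S^2\CC^n$ for special linear algebras, a half-spin module of $D_5$, or a $27$-dimensional module of $E_6$. The self-dual ones among these belong to the excluded pairs or to $\cg^\CC=\fsl_3(\CC)$. In the latter case $\cg=\fsl_3(\RR)$ and the centre of $\cl$ lies in $\cp$, which is excluded too. Hence $\cq^+\not\cong\cq^-$, and $\cq$ is an irreducible $\ch$-module.

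\smallskip
{\sc Case 3:} $\cc$ is non-abelian and $\cg$ is exceptional. By Cartan's classification, $\cl^\CC$ has two simple ideals, one of type $A_1$, and $\cq^\CC=W\otimes W'$ for irreducible symplectic modules $W$ of $\ch$ and $W'$ of $\cc$. Since $\cc$ is compact, $W'$ is quaternionic. Since $\cq^\CC$ is real, $W$ is quaternionic too. This rules out $\ch\cong\fsl_2(\RR)$. Therefore $\cg$ is not of type $G_2$, and we have $\cc\cong\fsu_2$ and $W'=\CC^2$. It follows that $\cq\cong W$ as a real $\ch$-module, so $\cq$ is irreducible.

\smallskip
{\sc Case 4:} All other pairs. Now $\cg$ is classical, and either $\cl$ has a compact simple ideal or $(\cg^\CC,\cl^\CC)$ is the pair excluded in Case 2. Apart from the excluded Grassmannians, Berger's list (\cite{B57}) leaves, up to isomorphism, only
\[
(\fsp_{p,q},\fsp_{p-1,q}\oplus\fsp_1),\qquad
(\fso^*_{2n+2},\fso^*_{2n}\oplus\fso^*_2),\qquad
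(\fso^*_{2n+4},\fso^*_{2n}\oplus\fso^*_4),
\]
with $n\geq3$. The algebra $\ch$ is $\fsp_{p-1,q}$, $\fso^*_{2n}$ or $\fso^*_{2n}\oplus\fsl_2(\RR)$, and $\cq$ is $\HH^{p+q-1}$, $\HH^n$ or $\HH^n\otimes_\RR\RR^2$. These modules are quaternionic, hence irreducible.
\end{proof}

\section{The classical symmetric spaces}\label{secclass}

Let $\ch$ be a real semisimple Lie algebra and $V$ a faithful irreducible complex $\ch$-module of dimension $N$. By Schur's Lemma, $V$ has up to scalars at most one invariant bilinear form, one invariant Hermitian form, and one antilinear map $J$ commuting with $\ch$. Put $\cs(V)=\fso(V)$ or $\fsp(V)$ if there is a symmetric or skew invariant form, and $\cs(V)=\fsl(V)$ otherwise.

If $J$ exists, let $\cg(V)$ be the real form of $\cs(V)$ commuting with $J$:
\begin{equation}\label{rule}
\begin{array}{l|ccc}
 & \text{no form} & \text{symmetric} & \text{skew}\\ \hline
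\text{real} & \fsl_N(\RR) & \fso_{p,q} & \fsp_{N/2}(\RR)\\
\text{quaternionic} & \fsl_{N/2}(\HH) & \fso^*_N & \fsp_{p,q}
\end{array}
\end{equation}
If there is no $J$ but there is a Hermitian form, let $\cg(V)=\fsu_{p,q}$ be its special unitary algebra. The Hermitian form has signature $(p,q)$ for $\fso_{p,q}$ and $\fsu_{p,q}$, signature $(2p,2q)$ for $\fsp_{p,q}$, and signature $(N/2,N/2)$ for $\fsp_{N/2}(\RR)$ and $\fso^*_N$. Note that $\cg(V)$ depends only on the subalgebra $\ch\subseteq\fsl(V)$.

For the rest of this section $\cg$ is as in \eqref{list} and $V$ is its natural module.

\begin{lm}\label{irred}
{\rm(i)} If $\Sigma$ is maximal and non-reflective, then $V$ is an irreducible $\ch$-module and $\cg=\cg(V)$.

{\rm(ii)} Let $\ch\subset\cg$ be semisimple and irreducible on $V$, with $\cg=\cg(V)$ and $\cg^\CC\neq\fso_8(\CC)$. Then an automorphism of $\cg^\CC$ is determined by its restriction to $\ch^\CC$. In particular, $\ch$ is not symmetric.
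\end{lm}

\begin{proof}
(i) The algebra $\cg^*$ is $\fso_n$, $\fsu_n$ or $\fsp_n$, acting on $\FF^n$. If $V$ is reducible, some non-central $A\in\End_\FF(\FF^n)$ commutes with $\ch^*$. The skew-adjoint part of $A$ is central, since $\ch^*$ has zero centralizer in $\cg^*$. So the self-adjoint part is not scalar. The reflection in one of its eigenspaces gives an involution in $Z$, contrary to Proposition \ref{odd}.

If $\cg^*=\fsu_N$ and $V$ is self-dual, then $\ch^*$ lies in a symmetric subalgebra $\fso_N$ or $\fsp_{N/2}$, and we reach the same contradiction. Hence $\cg^\CC=\cs(V)$. The antilinear map or Hermitian form defining $\cg$ is $\ch$-invariant, so $\cg=\cg(V)$.

(ii) Every automorphism of $\cg^\CC$ is induced by a linear isomorphism $V\to V$ or, if $\cg^\CC=\fsl(V)$, by one $V\to V^*$. If the automorphism fixes $\ch^\CC$ pointwise, this map is $\ch$-equivariant. In the first case it is scalar, and the second case contradicts $\cs(V)=\fsl(V)$.
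\end{proof}

In the next two propositions $\ch$ is a proper subalgebra of $\cg$ of non-compact type, irreducible on $V$, with $\cg=\cg(V)$. Its centralizer is zero, and we may assume that it is $\theta$-invariant.

\begin{prop}\label{tensor}
If $\ch^\CC$ is not simple, then $\ch$ is maximal and non-symmetric if and only if $(\cg,\ch)$ is in Table \ref{tensortable}.
\end{prop}

\begin{proof}
Let $\ch$ be maximal and non-symmetric. Consider any decomposition $\ch^\CC=\ca_1\oplus\ca_2$ into non-zero ideals that are both preserved or are interchanged by $\sigma$. Then $V=V_1\otimes V_2$, with $V_j$ an irreducible $\ca_j$-module. An invariant bilinear form, Hermitian form or antilinear map on $V$ is the tensor product of such structures on $V_1$ and $V_2$.

Let $\cs_1$ and $\cs_2$ be the centralizers in $\cg^\CC$ of $\ca_2$ and $\ca_1$. If $\cg^\CC=\fsl(V)$, then $\cs_j=\fsl(V_j)$. Otherwise $\cs_j$ is $\fso(V_j)$ or $\fsp(V_j)$. The subalgebra $\cs_1\oplus\cs_2$ is proper and $\sigma$-invariant, so maximality gives $\ca_j=\cs_j$. In particular, $\ca_j$ is simple unless it is $\fso_4(\CC)$ acting on $\CC^4$. There are three possibilities.

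\smallskip
(a) \emph{$\ch$ has at least three simple ideals.} The complement of each simple ideal is then $\fso_{2,2}$ acting on $\CC^4$. Hence $\ch$ is the sum of three copies of $\fsp_1(\RR)$, acting on $\CC^2\otimes\CC^2\otimes\CC^2$, and $\cg=\fsp_4(\RR)$.

\smallskip
(b) \emph{$\ch$ has two simple ideals.} Each is the real form of $\cs_j$ defined by the induced structure on $V_j$. If $\cg$ is unitary, both are unitary. Otherwise both appear in \eqref{rule}. The sign of $J^2$ and the symmetry of the form are multiplicative, and the product of Hermitian forms of signatures $(a,b)$ and $(c,d)$ has signature $(ac+bd,ad+bc)$. This gives the fourteen rows with two summands.

\smallskip
(c) \emph{$\ch$ is simple.} Then $\sigma$ interchanges $\cs_1$ and $\cs_2$, and $\ch$ is $\cs_1$ regarded as a real Lie algebra. Put $W=V_1$. If $\cg$ is unitary, then $\overline V\cong V^*$ and so $V_2\cong\overline W{}^*$. Otherwise $V_2\cong\overline W$, and $V=W\otimes\overline W$ is real. If $W$ is self-dual, the form on $V$ is symmetric.

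In the unitary and the self-dual case, $V$ is $W\otimes W$ with $X\in\ch$ acting as $X\otimes1-1\otimes\bar X^t$. The flip of the two factors is then the Gram matrix of an invariant Hermitian form, whose signature is $(\dim S^2W,\dim\Lambda^2W)$. This gives the four rows with complex $\ch$.

\smallskip
The conditions in the table remove the pairs with $N=4$, where $\cs(V)=\fso_4(\CC)$, and the real forms of $\fsp_1(\CC)\oplus\fsp_2(\CC)\subset\fso_8(\CC)$. The latter is a triality image of $\fso_3(\CC)\oplus\fso_5(\CC)$ and so is symmetric.

\smallskip
Conversely, let $(\cg,\ch)$ be in the table. By Lemma \ref{irred}(ii), $\ch$ is not symmetric. Write $\ch^\CC=\cs_1\oplus\cs_2$ as above, with $\cs_1=\fsp_1(\CC)$ and $\cs_2=\fso_4(\CC)$ in case (a). If $\cg^\CC=\fsl(V)$, then $\cg^\CC/\ch^\CC\cong\cs_1\otimes\cs_2$ is irreducible, so $\ch$ is maximal.

Otherwise let $\ce_j$ be the space of traceless endomorphisms of $V_j$ that are self-adjoint for the bilinear form. It is zero if $\dim V_j=2$. If $\dim V_j\geq3$, it is an irreducible $\cs_j$-module whose dimension differs from that of every simple ideal of $\cs_j$. We have
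\[
\cg^\CC=\ch^\CC\oplus Q_1\oplus Q_2,\qquad Q_1=\cs_1\otimes\ce_2,\quad Q_2=\ce_1\otimes\cs_2,
\]
and the $\ch^\CC$-module $Q_1\oplus Q_2$ is multiplicity free. A non-zero $Q_j$ is irreducible unless $\cs_j=\fso_4(\CC)$. In that event we are not in case (a), where $Q_2=0$. So the corresponding ideal of $\ch$ is $\fso_{1,3}$, and $\sigma$ interchanges the two irreducible summands of $Q_j$.

Consequently, a $\sigma$-invariant subalgebra $\cl\supsetneq\ch^\CC$ contains a non-zero $Q_j$, say $Q_1$, and it contains $Q_2$ unless $\cl=\ch^\CC\oplus Q_1$. If $Q_2\neq0$, then both $V_j$ have dimension $\geq3$. Choose $A\in\cs_1$ with $A^2$ non-scalar, and $X,Y\in\ce_2$ with $[X,Y]\neq0$. The element
\[
[A\otimes X,A\otimes Y]=A^2\otimes[X,Y]\in\cl
\]
has a non-zero component in $Q_2$. Thus $\cl=\cg^\CC$, and $\ch$ is maximal.
\end{proof}

For simple $\ch^\CC$ we use the following result (\cite[Theorem 1.5, Tables 1 and 5]{D52a}; see also \cite[Table 1]{S87}).

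\begin{thm}[Dynkin]\label{dynkin}
Let $\ca\subset\fsl(V)$ be a complex simple irreducible subalgebra with $\ca\neq\cs(V)$. If $(\ca,V)$ is not in Table \ref{dynkintable}, then $\ca$ is maximal in $\cs(V)$. For each entry of the table other than $(B_3,\omega_3)$ we have $\ca\subsetneq\cl\subsetneq\cs(V)$. For $(D_6,\omega_4)$, every subalgebra strictly between $\ca$ and $\cs(V)$ is $\fsp(U)$ for a half-spin module $U$ of $\ca$.
\end{thm}

\begin{prop}\label{simple}
If $\ch^\CC$ is simple, then $\ch$ is maximal and non-symmetric if and only if $(\ch^\CC,V)$ is not in Table \ref{dynkintable} or $(\cg,\ch)$ is as in Theorem \ref{classical}{\rm(iv)}.
\end{prop}

\begin{proof}
If $\cg^\CC=\fso_8(\CC)$, then $V$ is the spin module of $B_3$ or the adjoint module of $A_2$. The first is in the table and is symmetric by triality. The second is maximal by Theorem \ref{dynkin}. It is not symmetric, since symmetric subalgebras of $\fso_8(\CC)$ have dimension $\geq12$.

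Let $\cg^\CC\neq\fso_8(\CC)$, so that $\ch$ is not symmetric. If $V$ is not in the table, then $\ch^\CC$ and $\ch$ are maximal. Assume that $V$ is in the table. By Lemma \ref{between}(ii) we must decide whether some intermediate subalgebra is $\theta$-invariant. By Lemma \ref{irred}(ii), $\theta$ is the only extension of $\theta_0=\theta|_{\ch^\CC}$ to $\cg^\CC$.

If $\theta_0$ is inner, then $\theta$ lies in the group generated by $\exp\ad\ch^\CC$. It preserves $\cl$, and $\ch$ is not maximal. If $\theta_0$ is outer, we are in one of the first four rows, in the row of $A_5$, or in the row of $D_6$.

In the first four rows $\cg^\CC=\fsl(V)$, and $\theta_0$ transforms each module into its dual. Hence $\theta_0$ extends to an outer automorphism of $\fsl(U)$. This transforms $V=\Lambda^kU$ into $V^*$, so it extends further to $\fsl(V)$. The extension is $\theta$, which therefore preserves $\cl$.

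For $A_5$ the module $U$ is self-dual, so $\theta_0$ is conjugation by some $x\in GL(U)$. As $x$ rescales the invariant symplectic form, we may take $x\in Sp(U)$. Then $x$ acts on $V=\Lambda^2_0U$ and induces $\theta$. Again $\cl$ is $\theta$-invariant.

For $D_6$ the algebra $\cg^\CC$ is orthogonal or symplectic, so $\theta_0$ preserves the isomorphism class of $V$. This excludes the weight $\omega_3+\omega_5$ and leaves $V=\Lambda^4\CC^{12}$. Suppose that an intermediate subalgebra $\fsp(U)$ were $\theta$-invariant. All its automorphisms are inner, so $\theta_0$ would preserve the class of $U$. But $\theta_0$ interchanges the two half-spin modules. Therefore $\ch$ is maximal.

The real forms of $D_6$ with outer Cartan involution are $\fso_{a,12-a}$ with $a=1,3,5$. For these, $V$ is real and orthogonal. Of the $495$ four-element subsets of a set with twelve elements, exactly $165$, $261$ and $245$, respectively, meet a given $a$-element subset in an odd number of points. This gives the stated signatures.
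\end{proof}

\begin{proof}[Proof of Theorem \ref{classical}]
The reflective case is Proposition \ref{reflmax}. The description of the non-reflective case and the existence statement follow from Proposition \ref{corr}, Lemma \ref{irred}(i), and Propositions \ref{tensor} and \ref{simple}.

Let $\ch,\ch'$ be two of the subalgebras in (ii)--(iv), and suppose that an isomorphism between them transforms $V$ into $V$ or $V^*$. Each algebra in \eqref{list} has an automorphism transforming $V$ into $V^*$, so we may assume that $\ch'=A\ch A^{-1}$ with $A\in GL(V)$. Since $\cg=\cg(V)$ for both subalgebras, $A\cg A^{-1}=\cg$. By Lemma \ref{congr} the submanifolds are congruent.

Conversely, every automorphism of $\cg$ transforms $V$ into $V$ or $V^*$ unless $\cg^\CC=\fso_8(\CC)$. In that case $V$ is the adjoint module of both $\ch^\CC$ and $(\ch')^\CC$, and the assertion holds as well.
\end{proof}

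\section{Congruence in exceptional symmetric spaces}\label{secexc}

For a non-reflective maximal $\Sigma$ we put $(\cg_0,\ch_0)=(\cg^\CC,\ch^\CC)$ in type III and $(\cg_0,\ch_0)=(\cg,\ch)$ in type IV. By Corollary \ref{typeIV}, this is a pair of complex Lie algebras in both cases.

\begin{table}[ht]
\caption{The possible subalgebras $\ch_0$ for exceptional $\cg_0$}\label{exctable}
{\footnotesize\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|lllc|}
\hline
$\cg_0$ & Maximal rank & Smaller rank & $\max\dim(\ch_0)$\\ \hline
$G_2$ & $A_2$ & $A_1$ & $8$\\
$F_4$ & $A_2A_2$ & $A_1$, $A_1G_2$ & $17$\\
$E_6$ & $A_2A_2A_2$ & $A_2$, $G_2$, $A_2G_2$ & $24$\\
$E_7$ & $A_2A_5$ & $A_1$ (two classes), $A_2$, $A_1A_1$, $A_1G_2$, $A_1F_4$, $C_3G_2$ & $55$\\
$E_8$ & $A_8$, $A_2E_6$, $A_4A_4$ & $A_1$ (three classes), $B_2$, $A_1A_2$, $A_1G_2G_2$, $F_4G_2$ & $86$\\ \hline
\end{tabular}}
\end{table}

We use the following form of Dynkin's classification \cite{D52b}, which is the characteristic zero case of a theorem of Liebeck and Seitz (\cite[Theorem 1]{LS04}). Let $X$ be a semisimple subgroup of non-maximal rank in the adjoint group of an exceptional $\cg_0$. Assume that $X$ is maximal among the proper closed connected subgroups invariant under its normalizer in $\Aut(\cg_0)$. Then either $X$ is centralized by an involution ($C_4,F_4\subset E_6$, $D_4\subset E_7$, and one class $A_1\subset E_8$), or $X$ is in the third column of Table \ref{exctable}. Each entry there is a single $\Aut(\cg_0)$-class unless stated otherwise.

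\begin{lm}\label{exclist}
Let $M$ be exceptional and $\Sigma$ maximal and non-reflective. Then $\ch_0$ is in Table \ref{exctable}, and its $\Aut(\cg_0)$-class is determined by the types and Dynkin indices of its simple ideals.
\end{lm}

\begin{proof}
Put $\vartheta=\theta$ in type III and $\vartheta=\mathrm{id}$ in type IV. By Proposition \ref{corr} and Lemma \ref{between}(ii), $\ch_0$ is maximal among the proper $\vartheta$-invariant subalgebras. The group $Z_0$ of automorphisms of $\cg_0$ fixing $\ch_0$ pointwise is finite of odd order, by Proposition \ref{odd} and Lemma \ref{between}(iii). If $\ch_0$ has smaller rank than $\cg_0$, the theorem just quoted applies. The classes of type $A_1$ have distinct indices, namely $231,399$ in $E_7$ and $520,760,1240$ in $E_8$ (\cite{D52b}).

If $\ch_0$ has maximal rank, there is an element $y\neq1$ in $Z_0$ (\cite{BS49}). Either $\vartheta$ commutes with $y$, or it inverts $y^{-1}\vartheta y\vartheta\neq1$. Taking a power, we obtain $z\in Z_0$ of odd prime order with $\vartheta z\vartheta=z^{\pm1}$. The fixed algebra of $z$ is $\vartheta$-invariant, so it equals $\ch_0$. Being semisimple, it is obtained by deleting a vertex of the extended Dynkin diagram whose mark is the order of $z$ (\cite[Chapter X, Theorem 5.15]{H01}). This gives the second column, with one class for each entry.
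\end{proof}

Let $\mathcal N$ be the normalizer of $\ch_0$ in $\Aut(\cg_0)$. We need the following facts about the entries with isomorphic ideals (\cite{D52b}, \cite[Section 10]{LS04}).
\begin{itemize}
\item[(N1)] The two ideals of $A_2A_2\subset F_4$ have different indices, as do those of $A_1A_1\subset E_7$.
\item[(N2)] For $A_2A_2A_2$, $A_4A_4$ and $A_1G_2G_2$, the group $\mathcal N$ induces all permutations of the isomorphic ideals.
\item[(N3)] For $A_4A_4$ the component group of $\mathcal N$ is cyclic of order $4$. So no involution interchanges the two ideals.
\item[(N4)] For $A_2A_2A_2$ the module $\cg_0/\ch_0$ is the sum of $\CC^3\otimes\CC^3\otimes\CC^3$ and its dual. So an element of $\mathcal N$ preserving each ideal is inner on all three or on none.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{exceptional}]
Let $\Sigma,\Sigma'$ be isometric maximal submanifolds through $o$, and let $\varphi:\ch\to\ch'$ be as in Lemma \ref{congr}.

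Suppose first that $\Sigma$ is reflective. For exceptional $\cg$, Berger's list (\cite{B57}) shows that a symmetric subalgebra $\ch\oplus\cc$ is determined up to $\Aut(\cg)$ by the isomorphism type of $\ch$. It also shows that either $\ch$ is a real form of a complex $\cg$, or the semisimple part of $\ch$ has one of the following types:
\begin{gather*}
A_1A_1\subset G_2;\qquad B_4,\ C_3,\ A_1C_3\subset F_4;\qquad C_4,\ F_4,\ D_5,\ A_5,\ A_1A_5\subset E_6;\\
A_7,\ E_6,\ D_6,\ A_1D_6\subset E_7;\qquad D_8,\ E_7,\ A_1E_7\subset E_8.
\end{gather*}
None of these is in Table \ref{exctable}. Hence $\Sigma'$ is reflective too, and it is congruent to $\Sigma$.

Now let both submanifolds be non-reflective. Since $\varphi$ preserves $B$, it preserves Dynkin indices. By Lemma \ref{exclist} there is $\alpha\in\Aut(\cg_0)$ with $\alpha(\ch_0')=\ch_0$. In type IV this finishes the proof.

In type III we compose $\alpha$ with an inner automorphism of $\ch_0$ so that $\alpha((\ch')^*)=\ch^*$. Then $\alpha\in\Aut(\cg^*)$ by Lemma \ref{between}(iii). For the same reason, $\mathcal N^*=\mathcal N\cap\Aut(\cg^*)$ meets every component of $\mathcal N$. Both $\theta$ and $\theta'=\alpha\theta\alpha^{-1}$ lie in $\mathcal N^*$. It suffices to find $\nu\in\mathcal N^*$ with $\nu\theta'\nu^{-1}=\theta$, for then $\nu\alpha$ commutes with $\theta$ and gives an automorphism of $\cg$ carrying $\ch'$ to $\ch$.

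The automorphism $\psi=\alpha\varphi$ of $\ch^*$ preserves Dynkin indices and conjugates $\theta|_{\ch^*}$ into $\theta'|_{\ch^*}$. By (N1) and (N2), after changing $\alpha$ by an element of $\mathcal N^*$, we may assume that $\psi$ preserves each simple ideal. Then $\theta$ and $\theta'$ permute the simple ideals in the same way. We claim that their restrictions to $\ch^*$ are conjugate by an inner automorphism of $\ch^*$.

Let $\ca$ be a simple ideal with $\theta\ca=\ca$. If $\ca$ has outer automorphisms, it is of type $A_n$ or $E_6$. Then $\theta|_\ca$ commutes with an outer automorphism: with itself if it is outer, and otherwise with a Chevalley involution inverting a maximal torus that contains it. So $\psi|_\ca$ can be replaced by an inner automorphism. In particular, $\theta'\theta$ is inner on $\ca$.

Let $\theta\ca\neq\ca$. By (N1) and (N3), either $\ca$ has type $G_2$ or $\ch_0$ has type $A_2A_2A_2$. In both cases $\theta'\theta$ is inner on $\theta\ca$. In the second case this follows from (N4), because the third ideal is $\theta$-invariant. The automorphism that equals the identity on $\ca$ and $\theta'\theta$ on $\theta\ca$ is thus inner, and it conjugates $\theta$ into $\theta'$ on $\ca\oplus\theta\ca$. This proves the claim.

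Inner automorphisms of $\ch^*$ are induced by $\mathcal N^*$, so we may now assume that $\theta=\theta'$ on $\ch^*$. Then $\theta\theta'\in Z$ has odd order by Proposition \ref{odd}. Two involutions whose product has odd order are conjugate in the dihedral group that they generate. This provides $\nu$.
\end{proof}

\section{The index of irreducible symmetric spaces}\label{secindex}

\begin{proof}[Proof of Theorem \ref{half}]
The five examples come from the maximal non-symmetric subalgebras $A_2\subset G_2$ and $G_2\subset B_3$, and from their real forms $\fsl_3(\RR),\fsu_{1,2}\subset\cg_2^2$ and $\cg_2^2\subset\fso_{3,4}$. They are maximal and non-reflective by Proposition \ref{corr}. The ratios $\dim(\Sigma)/\dim(M)$ are $\frac58,\frac12,\frac47,\frac23,\frac23$. Each example is unique up to congruence, by Theorems \ref{classical} and \ref{exceptional} and the uniqueness of the $7$-dimensional irreducible module of $G_2$.

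Conversely, let $\Sigma$ be maximal and non-reflective with $2\dim(\Sigma)\geq\dim(M)$. In rank one all maximal submanifolds are reflective (\cite{Wo63}), so $r=\rk(M)\geq2$. Let $(\cg_0,\ch_0)$ be as in Section \ref{secexc}.

In type III put $\delta=\dim(M)-r$. As in \cite[(5.1)]{BOR21}, a principal isotropy orbit of $\Sigma$ has dimension $\dim(\Sigma)-\rk(\Sigma)$, so $\dim(\ch)\geq2\dim(\Sigma)-\rk(\Sigma)$. In type IV let $\delta=\frac12(\dim_\CC(\cg_0)-r)$, which is the value of $\delta$ for the split real form of $\cg_0$. In both cases
\begin{equation}\label{bound}
\dim_\CC(\ch_0)\geq\delta.
\end{equation}

\smallskip
{\sc Case 1:} $M$ is exceptional. The values of $\delta$ are
\[
G_2:\ 6,\qquad F_4:\ 24,\qquad E_6:\ 36,36,30,24,\qquad E_7:\ 63,60,51,\qquad E_8:\ 120,108.
\]
Comparison with Table \ref{exctable} leaves three possibilities. The first is $A_2\subset G_2$, which gives the first three examples. The second is $A_2A_2A_2$ with $M=E_6^{-26}/F_4$; but then $\rk(\Sigma)\geq3>r$. The third is $A_1F_4$ with $M=E_7^{-25}/E_6U_1$. Here $r=3$ forces $\ch=\fsl_2(\RR)\oplus\mathfrak f_4^{-20}$, and $\dim(\Sigma)=18<27$.

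\smallskip
In the remaining cases $M$ is classical. Then $\ch_0$ is irreducible on $V=\CC^N$ and $\cg_0=\cs(V)$. Moreover, $\ch_0$ is simple or has the form $\cs_1\oplus\cs_2$ of Proposition \ref{tensor}. This was shown in Section \ref{secclass} for type III. For type IV it follows from Corollary \ref{typeIV} and \cite[Theorems 1.1--1.4]{D52a}; as before, we take $N\geq7$ for orthogonal $\cg_0$.

\smallskip
{\sc Case 2:} $M$ is classical and $\ch_0$ is not simple. In type IV let $n_j=\dim V_j$. For $\cg_0=\fsl(V)$ we have $2(n_1^2+n_2^2-2)<N^2-1$. Otherwise, for $N\geq8$,
\[
2\dim_\CC(\ch_0)\leq n_1(n_1+1)+n_2(n_2+1)<\tfrac12N(N-1)\leq\dim_\CC(\cg_0),
\]
and for $N=6$ the two dimensions are $6$ and $21$. So $2\dim(\Sigma)<\dim(M)$.

In type III we use Table \ref{tensortable}. The symmetric spaces of $\fsl_n(\RR)$, $\fsl_n(\HH)$, $\fsp_n(\RR)$ and $\fso^*_{2n}$ have dimensions
\[
\tfrac12(n-1)(n+2),\qquad (n-1)(2n+1),\qquad n(n+1),\qquad n(n-1).
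\]
Also $\dim G_{p,q}(\FF)=pq\dim_\RR\FF$, and $\dim(\Sigma)=\dim_\CC(\ch)$ for complex $\ch$. For the parameters $p,q$ of the table we have
\[
pq=ab(c^2+d^2)+cd(a^2+b^2)\geq2(ab+cd),
\]
with equality only for $a=b=c=d=1$. Substitution gives $2\dim(\Sigma)<\dim(M)$ in every row. So this case does not occur.

\smallskip
{\sc Case 3:} $M$ is classical and $\ch_0$ is simple. The values of $\delta$ are
\[
\begin{array}{ll@{\qquad}ll}
\fsl_N(\RR): & \frac12N(N-1) & \fsu_{r,N-r}: & r(2N-2r-1)\geq4N-10\\[1mm]
\fsl_{N/2}(\HH): & \frac12N(N-2) & \fsp_{r,N/2-r}: & r(2N-4r-1)\geq4N-18\\[1mm]
\fsp_{N/2}(\RR): & \frac14N^2 & \fso_{r,N-r}: & r(N-r-1)\geq2N-6\\[1mm]
\fso^*_N: & \geq\frac14N(N-3). & &
\end{array}
\]
Hence $\delta>N$, except when $\cg_0$ is $\fsl_3(\CC)$ or $\fsp_2(\CC)$. In the first exception the only candidate $\ch_0=\fso_3(\CC)$ is symmetric. In the second, $\dim(\ch_0)=3<\delta$. So \eqref{bound} gives $N<\dim(\ch_0)$.

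The irreducible modules with this property are listed in \cite{AVE67}. Up to automorphisms, those with $\ch_0\neq\cs(V)$ are the following.

\smallskip
(a) $\cs(V)=\fsl(V)$: the modules $S^2\CC^n$ ($n\geq3$), $\Lambda^2\CC^n$ ($n\geq5$) and $\Lambda^3\CC^n$ ($n=7,8$) of $A_{n-1}$, the half-spin modules of $D_5$ and $D_7$, and the $27$-dimensional module of $E_6$. Here either $N=6$ and $\dim(\ch_0)=8<12\leq\delta$, or $N\geq10$ and $\dim(\ch_0)<3N\leq\delta$. Both contradict \eqref{bound}.

\smallskip
(b) $\cs(V)=\fsp(V)$: the pairs $(\ch_0,N)=(C_3,14)$, $(A_5,20)$, $(B_5,32)$, $(D_6,32)$, $(E_7,56)$ and $(B_6,64)$. Here $\dim(\ch_0)\leq\frac52N<4N-18\leq\delta$, again a contradiction.

\smallskip
(c) $\cs(V)=\fso(V)$: the module $\Lambda^2_0\CC^{2n}$ of $C_n$ ($n\geq3$), and the pairs $(F_4,26)$, $(B_4,16)$, $(B_3,8)$ and $(G_2,7)$.

For $C_n$ we have $N\geq14$ and $\dim(\ch_0)\leq\frac32N<2N-6\leq\delta$. For $F_4$, inequality \eqref{bound} forces $\cg=\fso_{2,24}$. Then $\rk(\Sigma)\leq2$, so $\ch=\mathfrak f_4^{-20}$ and $\dim(\Sigma)=16<24$.

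For $B_4$ it forces $\cg=\fso_{r,16-r}$ with $r\leq3$, so every element of $\cp$ has rank $\leq6$ on $V$. A non-zero element of $\cm$ is semisimple, with eigenvalues $\frac12(\pm x_1\pm x_2\pm x_3\pm x_4)$ and, say, $x_1\neq0$. Of two eigenvalues that differ only in the sign of $x_1$, at most one vanishes. So its rank is $\geq8$, a contradiction.

The pair $(B_3,8)$ is symmetric. Finally, $(G_2,7)$ gives the last two examples.
\end{proof}

\begin{proof}[Proof of Corollary \ref{index}]
Every $M$ has a proper reflective submanifold of positive dimension, and its normal space is tangent to a reflective submanifold as well. Hence $i(M)\leq i_r(M)\leq\frac12\dim(M)$. A totally geodesic submanifold of codimension $i(M)$ is maximal, so Theorem \ref{half} applies to it.

The codimensions of the five exceptions are $3,4,6,4,7$. The second exception is smaller than the first. The fourth and fifth are smaller than $G_{3,3}(\RR)\subset G_{3,4}(\RR)$ and $SO_6(\CC)/SO_6\subset SO_7(\CC)/SO_7$, which have codimensions $3$ and $6$. Finally, $i_r(G_2^2/SO_4)=4$ and $i_r(G_2(\CC)/G_2)=6$. So the first and third exceptions realize the index, and only the first has codimension below $i_r(M)$.
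\end{proof}

\end{document}
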